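\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Affine Geometries Maximize Rainbow Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erd\H{o}s and S\'os asked how many rainbow triangles a $3$-edge-coloring of $K_n$ can have. We treat the problem for $r=q+1\ge 8$ colors. We prove that there are at most $\frac{q^2-q}{q^2+1}\cdot\frac{n^3-n}{6}$ rainbow triangles, with equality exactly for iterated blowups of affine planes, and that the bound is asymptotically attained if and only if an affine plane of order $q$ exists. For every graph $H$ we also find the best constant $\kappa(H)$ such that the rainbow density of $H$ is at most $1-(\kappa(H)-o(1))/r$ as $r\to\infty$. It is always attained by affine planes or by affine spaces over $\F_2$ or $\F_3$. Finally, our method shows that for $r\ge5$ every $r$-edge-coloring of $K_n$ has a monochromatic double star on at least $n/(r-1)$ vertices. This answers a question of Gy\'arf\'as and S\'ark\"ozy for these $r$.
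\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}
A subgraph of an edge-colored graph is \emph{rainbow} if no color appears on it twice. For a graph $H$, consider the largest proportion of the copies of $H$ in $K_n$ that an $r$-coloring of the edges can make rainbow. This proportion is nonincreasing in $n$ \cite{desilva}. We call its limit the \emph{rainbow density} $\rho_r(H)$; it is also known as the anti-Ramsey multiplicity constant.

A uniformly random coloring gives
\begin{equation}\label{eq:random}
\rho_r(H)\ge\prod_{i=0}^{e(H)-1}\Big(1-\frac ir\Big).
\end{equation}
De Silva, Si, Tait, Tun\c{c}bilek, Yang, and Young \cite{desilva} proved equality for star forests. Sun \cite{sun} proved that the inequality is strict whenever $H$ contains a cycle and $r\ge e(H)$; see also \cite{bates}. Sun's proof perturbs the random coloring slightly, so it leaves open what the maximum is and which colorings reach it.

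For triangles and three colors, that question goes back to Erd\H{o}s and S\'os (see \cite{EH}), who conjectured that the iterated blowup of a properly colored $K_4$ is optimal. Balogh, Hu, Lidick\'y, Pfender, Volec, and Young \cite{BHLPVY} confirmed this for large $n$ by a computer-assisted flag algebra argument, obtaining $\rho_3(K_3)=2/5$. To our knowledge, no other value $\rho_r(H)$ has been determined with $H$ containing a cycle and $r\ge e(H)$. Sharp results do exist for two related problems: counting one fixed rainbow pattern on a clique with at least $11$ vertices \cite{CMM}, and bounding the number of rainbow triangles by the sizes of three color classes \cite{CY,BBGL}.

Our extremal colorings come from another problem. Gy\'arf\'as \cite{gyarfas} proved that every $r$-coloring of $K_n$ has a monochromatic tree on at least $n/(r-1)$ vertices, and affine planes of order $r-1$ show that this is sharp. Gy\'arf\'as and S\'ark\"ozy \cite{GS} asked whether, for $r\ge3$, this size can be reached asymptotically by a \emph{double star}, that is, a tree with an edge that meets all other edges. They found a double star on $((r+1)n+r-1)/r^2$ vertices, a bound slightly improved in \cite{sarkozy}. Letzter \cite{letzter} reached $n/(r-1)$ with a triple star.

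\subsection{Main results}
The \emph{direction coloring} of a finite affine plane or space gives each pair of points the parallel class of the line through them. A plane of order $q$ has $q^2$ points and uses $q+1$ colors.

\begin{definition}
A $(q+1)$-coloring of a complete graph is \emph{iterated affine} if the graph has one vertex, or if the following holds. The vertices split into $q^2$ equal parts indexed by the points of an affine plane of order $q$, the edges between parts follow the direction coloring, and the coloring inside each part is iterated affine. The plane and the names of its directions may change from step to step.
\end{definition}

\begin{theorem}\label{thm:main}
Let $r=q+1\ge8$ and $\gamma=(q^2-q)/(q^2+1)$.
\begin{enumerate}
\item Every $r$-coloring of $K_n$ has at most $\gamma(n^3-n)/6$ rainbow triangles.
\item Equality holds if and only if the coloring is iterated affine.
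\item If an affine plane of order $q$ exists, then $\rho_r(K_3)=\gamma$. Otherwise $\rho_r(K_3)<\gamma$.
\end{enumerate}
\end{theorem}

This determines $\rho_{q+1}(K_3)$ for every prime power $q\ge7$. The proof uses no computer and applies to every $n$. For $q=2$ the construction is that of Erd\H{o}s and S\'os, and the formula gives $2/5$. We expect the theorem to hold for $4\le r\le7$ as well, but our proof does not cover these four values.

For other graphs, planes need not be the best geometries. Let $k_j(H)$ be the number of copies of $K_j$ in $H$. Viewing edges as sets of two vertices, define
\begin{gather*}
\kappa_\infty(H)=\binom{e(H)}2-2k_3(H),\qquad
\kappa_2(H)=\big|\{e\triangle f: e,f\in E(H),\ e\ne f\}\big|,\\
\kappa_3(H)=\tfrac12\big(\kappa_\infty(H)+\kappa_2(H)-k_4(H)\big).
\end{gather*}
Let $\kappa(H)$ be the least of these three numbers.

\begin{theorem}\label{thm:general}
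For every graph $H$ with at least two edges,
\[
\rho_r(H)\le1-\frac{\kappa(H)}r+O_H(r^{-3/2}).
\]
Conversely, $\rho_r(H)\ge1-\kappa_j(H)/r-O_H(r^{-2})$ in each of the following cases: $j=\infty$ and $r-1$ is a prime power; $j=2$ and $r=2^d-1$; $j=3$ and $r=(3^d-1)/2$. Hence
\[
\liminf_{r\to\infty}\,r\big(1-\rho_r(H)\big)=\kappa(H).
\]
\end{theorem}

The three lower bounds come from planes, spaces over $\F_2$, and spaces over $\F_3$. All three are needed even for cliques. Planes give $\kappa(K_3)=1$, ternary spaces give $\kappa(K_4)=13/2$, and binary spaces give $\kappa(K_s)=\binom s2+\binom s4$ for $s\ge5$. The corresponding constant for the random coloring is $\binom{e(H)}2$.

The counting behind Theorem~\ref{thm:main} also answers the double star question, with no error term, except for $r=3$ and $r=4$.

\begin{theorem}\label{thm:star}
For $r\ge5$ and $n\ge2$, every $r$-coloring of $K_n$ contains a monochromatic double star with at least $n/(r-1)$ vertices.
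\end{theorem}

\subsection{Organization}
Section~\ref{sec:prelim} sets up the counting. Sections~\ref{sec:triangles}, \ref{sec:star}, and \ref{sec:general} prove Theorems~\ref{thm:main}, \ref{thm:star}, and \ref{thm:general}, respectively, and can be read independently of each other.

\subsection{Notation}
Let $\phi$ be an $r$-coloring of the edges of the complete graph on a set $V$ of size $n$, with colors $1,\dots,r$. We put $\phi(xx)=0$. Let $N_i(z)$ be the neighborhood of $z$ in color $i$, and let $\mu(X)=|X|/n$. Probabilities and expectations are over independent uniform vertices of $V$. Write $a_+=\max(a,0)$. We always set $q=r-1$, $c=1/q^2$, and $\theta=q/r$, so that
\begin{equation}\label{eq:constants}
1-\frac1q=cq(q-1)=\theta(1-c),\qquad \frac1q-\frac1r=\theta c,\qquad \gamma=\theta\,\frac{1-c}{1+c}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Close and far pairs}
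We use the Hamming metric
\[
\delta(z,w)=\mu\{x:\phi(xz)\ne\phi(xw)\}.
\]
Fix a reflexive symmetric relation $\sim$ on $V$. Call $(z,w)$ \emph{close} if $z\sim w$, and \emph{far} otherwise. In a blowup of a plane, the intended relation is lying in the same part. Let $L_z$ be the set of vertices far from $z$, and put
\[
\ell_z=\mu(L_z),\qquad \sigma_z=1-\ell_z,\qquad \ell_{z,i}=\mu(L_z\cap N_i(z)),\qquad v_z=\sum_{i=1}^r\Big(\ell_{z,i}-\frac{\ell_z}r\Big)^2.
\]
The numbers $\ell_{z,i}-\ell_z/r$ sum to zero. Expanding, and applying Cauchy--Schwarz to all but one of them, gives
\begin{equation}\label{eq:variance}
\sum_{i\ne j}\ell_{z,i}\ell_{z,j}=\theta\ell_z^2-v_z,\qquad \ell_{z,i}\le\frac1r+\sqrt{\theta v_z}.
\end{equation}

For any pair $(z,w)$ and any colors $i,j$, let
\[
s_{ij}(z,w)=\mu\big(L_z\cap L_w\cap N_i(z)\cap N_j(w)\big).
\]
For a far pair of color $k$, let $\sum^*$ run over the $q(q-1)$ ordered pairs $(i,j)$ with $i,j,k$ distinct, and define
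\[
m=s_{kk},\qquad b=\sum_{i\ne k}s_{ii},\qquad t=\sum\nolimits^*s_{ij}.
\]
Among the triangles on $zw$ with three far sides, $m$ measures the monochromatic ones and $t$ the rainbow ones. The quantity $b$ measures the two-colored ones whose equal edges meet at the third vertex. Note that $m+b\le1-\delta$. For a close pair, define
\[
u(z,w)=\mu\{x\in L_z:\phi(xz)\ne\phi(xw)\},
\]
so that $\delta(z,w)-\sigma_z\le u(z,w)\le\delta(z,w)$. Set $m=b=t=0$ on close pairs and $u=0$ on far pairs. Finally, let
\[
B_z=\E_w\,b(z,w),\qquad T_z=\E_w\,t(z,w),\qquad U_z=\E_w\,u(z,w),
\]
and let $B,T,U$ be their averages over $z$. Inside expectations we drop the arguments: functions of a pair are evaluated at $(z,w)$, and $\ell,\sigma,v$ at $z$.

A superscript $0$ means that the relation is equality. For every relation we have $B_z\le B^0_z$. Also, if $z\ne w$ and $\phi(zw)=k$, then
\begin{equation}\label{eq:b0}
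b^0(z,w)\ge1-\delta(z,w)-\mu(N_k(z)).
\end{equation}

\subsection{Two counts}
\begin{lemma}\label{lem:three}
If $\sim$ is an equivalence relation, then
\begin{equation}\label{eq:three}
T+U+2B=\theta\,\E\ell^2-\E v.
\end{equation}
Moreover, every vertex $z$ satisfies $T^0_z+2B^0_z=\theta(1-1/n)^2-v^0_z$.
\end{lemma}

\begin{proof}
By \eqref{eq:variance}, the right side of \eqref{eq:three} is the probability that $x,w\in L_z$ and $\phi(zx)\ne\phi(zw)$. The case $x\sim w$ contributes $U$. Otherwise the triangle is rainbow, or it has exactly two equal edges, which meet at $x$ or at $w$. These cases contribute $T$, $B$, and $B$. When the relation is equality, the case $x\sim w$ cannot occur, and the same count works with $z$ fixed.
\end{proof}

Next we count pairs of rainbow triangles that share an edge and have the same color pattern. For three colors, this configuration is used in \cite{BBGL} to prove the inequality of Chao and Yu \cite{CY}. Let
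\[
Q=\E\Big[\one_{z\not\sim w}\sum\nolimits^*s_{ij}^2\Big].
\]

\begin{lemma}\label{lem:four}
For every reflexive symmetric relation,
\[
Q\le\theta\,\E[\sigma\ell^2]-\theta\,\E[u(2\ell-u)]+\E\big[b\big(2m+(1-1/q)b\big)\big].
\]
\end{lemma}

\begin{proof}
For any colors $i,j$,
\begin{equation}\label{eq:swap}
\E\,s_{ij}(x,y)^2=\E\,s_{ii}(z,w)s_{jj}(z,w).
\end{equation}
Indeed, both sides are the probability that $xz,xw$ are far pairs of color $i$ and $yz,yw$ are far pairs of color $j$. Hence $Q\le\E\sum_{i\ne j}s_{ii}s_{jj}$. On a far pair, Cauchy--Schwarz bounds this sum by $2mb+(1-1/q)b^2$. On a close pair we have $\sum_is_{ii}\le\ell-u$, so the sum is at most $\theta(\ell-u)^2=\theta\ell^2-\theta u(2\ell-u)$. Now average.
\end{proof}

\section{Clustering and Rainbow Triangles}\label{sec:triangles}

Throughout this section $r\ge8$, so $c\le1/49$ and $\theta\ge7/8$. The two counts pull in opposite directions. If there are many rainbow triangles, Lemma~\ref{lem:three} says that the parts of a partition must be small. But then $Q$ is large, and Lemma~\ref{lem:four} says that the parts must be large, provided that similar vertices are rarely separated. We construct such a partition and show that the two bounds meet at part size $cn$. Induction handles the triangles inside the parts.

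\subsection{Some lemmas}
Call $\phi$ \emph{rich} if $n\ge2$ and $T^0_z\ge\theta(1-2c)(1-1/n)$ for every $z$.

\begin{lemma}\label{lem:balls}
If $\phi$ is rich, then every vertex $z$ satisfies
\[
B^0_z\le\theta c\qquad\text{and}\qquad\mu\{w:\delta(z,w)\le1/3\}\le0.06.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:three} gives $0\le2B^0_z+v^0_z\le\theta(1-1/n)(2c-1/n)$. Thus $c\ge1/(2n)$, $B^0_z\le\theta(c-1/(2n))$, and $v^0_z\le2\theta c$. By \eqref{eq:variance},
\[
\mu(N_i(z))\le\frac1r+\theta\sqrt{2c}=\frac{1+\sqrt2}r<0.302
\]
for every $i$. By \eqref{eq:b0}, each $w\ne z$ in the ball has $b^0(z,w)\ge0.36$. So the ball has measure at most
\[
\frac1n+\frac{c-1/(2n)}{0.36}\le\frac c{0.36}<0.06.\qedhere
\]
\end{proof}

Put $\eps=0.085$. The next proof uses a pivot rule from correlation clustering: the pivot is chosen to have the largest small ball, as in work of Puleo and Milenkovic \cite{PM}.

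\begin{lemma}\label{lem:cluster}
If $\phi$ is rich, there is an equivalence relation on $V$ with $\sigma_z\le0.06$ for all $z$ and
\begin{equation}\label{eq:cluster}
\E[u(2/3-u)]\ge\E\big[\one_{z\not\sim w}(\eps-\delta)_+\big].
\end{equation}
\end{lemma}

\begin{proof}
We remove the parts one at a time. If $W$ is the set of remaining vertices, choose a pivot $p\in W$ for which the \emph{core} $K=\{w\in W:\delta(p,w)\le\eps\}$ is largest. The next part is $\{x\in W:\delta(p,x)\le1/3\}$. By Lemma~\ref{lem:balls}, each part has measure at most $0.06$.

On close pairs, $u$ is symmetric and $\delta-0.06\le u\le\delta\le2/3$. Thus both integrands in \eqref{eq:cluster} are symmetric and nonnegative, and we may compare sums over unordered pairs. Assign each far pair with $\delta<\eps$ to the endpoint that was removed first.

Suppose that some pair is assigned to $x$. Let $p$ and $K$ be the pivot and core of the part of $x$, and put $a=1/3-\delta(p,x)\ge0$. If $\{x,y\}$ is assigned to $x$, then $\delta(p,y)>1/3$, so $a<\delta(x,y)<\eps$. By the choice of $p$, there are at most $|K|$ such $y$. Hence the pairs assigned to $x$ contribute at most $|K|(\eps-a)$ to the right side.

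Since $\delta(p,x)>1/3-\eps>\eps$, we have $x\notin K$. For each $w\in K$, the triangle inequality gives
\[
0.188-a\le\tfrac13-a-\eps-0.06\le u(x,w)\le\tfrac13+\eps\le0.42.
\]
The function $u(2/3-u)$ is concave. Its value at $0.42$ exceeds $0.1$, and its value at $0.188-a$ is at least $0.478(0.188-a)\ge\eps-a$. So the pairs $\{x,w\}$ with $w\in K$ contribute at least $|K|(\eps-a)$ to the left side. No such pair is used twice, because $x$ is its only endpoint outside the core.
\end{proof}

In a balanced blowup of a plane, every term of $\sum^*s_{ij}$ equals $c$. We measure the deviation from this by
\begin{equation}\label{eq:C}
C:=\E\Big[\one_{z\not\sim w}\sum\nolimits^*(s_{ij}-c)^2\Big]=Q-2cT+\theta c(1-c)\,\E\ell,
\end{equation}
where the equality uses \eqref{eq:constants}.

\begin{proposition}\label{prop:key}
If $\phi$ is rich, then the relation of Lemma~\ref{lem:cluster} satisfies
\[
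T+3U\le\gamma(1-\E\sigma^2)-\E(\sigma-c)^2-C.
\]
\end{proposition}

\begin{proof}
Start from the identity
\[
\frac{1+c}2(T+3U)=\frac{1-3c}2(T+U)+2cT+(1+3c)U.
\]
Substitute for $T+U$ using \eqref{eq:three} and for $2cT$ using \eqref{eq:C}. Then bound $Q$ by Lemma~\ref{lem:four}. This gives
\begin{equation}\label{eq:combined}
\frac{1+c}2(T+3U)\le\theta\,\E\Big[\ell\Big(\frac{1-3c}2\,\ell+c(1-c)+\sigma\ell\Big)\Big]-C-G_1-G_2,
\end{equation}
where
\begin{align*}
G_1&=\E\big[u\big(\theta(2\ell-u)-1-3c\big)\big],\\
G_2&=\E\big[b\big(1-3c-2m-(1-1/q)b\big)\big]+\frac{1-3c}2\,\E v.
\end{align*}

We claim that $G_1+G_2\ge0$. Since $\ell\ge0.94$,
\[
\theta(2\ell-u)-1-3c\ge\frac78(1.88-u)-\frac{52}{49}\ge\frac78\Big(\frac23-u\Big).
\]
Therefore $G_1\ge\frac78\E[u(2/3-u)]$. On a far pair we have $m+b\le1-\delta$, and $m\le1/r+\sqrt{\theta v_z}$ by \eqref{eq:variance}. Hence
\[
2m+\Big(1-\frac1q\Big)b=\Big(1-\frac1q\Big)(m+b)+\frac m\theta\le1-\frac67\delta+\sqrt{v_z/\theta}.
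\]
By the AM--GM inequality and the bound $B_z\le B_z^0\le\theta c$,
\[
B_z\sqrt{v_z/\theta}\le\frac{1-3c}2v_z+\frac{B_z^2}{2\theta(1-3c)}\le\frac{1-3c}2v_z+\frac{B_z}{92}.
\]
As $\frac3{49}+\frac1{92}<\frac67\eps$ and $0\le b\le1$, we obtain
\[
G_2\ge\E\Big[b\Big(\frac67\delta-3c-\frac1{92}\Big)\Big]\ge-\frac67\,\E\big[\one_{z\not\sim w}(\eps-\delta)_+\big].
\]
The claim now follows from \eqref{eq:cluster}.

Using $\ell=1-\sigma$, we have
\[
\frac{1-3c}2\,\ell+c(1-c)+\sigma\ell=\frac{1-c}2(1+\sigma)-(\sigma-c)^2.
\]
So \eqref{eq:combined} and \eqref{eq:constants} yield
\[
T+3U\le\gamma(1-\E\sigma^2)-\frac2{1+c}\Big(\theta\,\E[\ell(\sigma-c)^2]+C\Big).
\]
This suffices, since $2/(1+c)\ge2\theta\ell/(1+c)\ge1$.
\end{proof}

We also need a standard description of affine planes.

\begin{lemma}\label{lem:plane}
If an $r$-coloring of $K_{q^2}$ has a rainbow triangle and no triangle with exactly two colors, then it is the direction coloring of an affine plane of order $q$.
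\end{lemma}

\begin{proof}
The edges of each color form vertex-disjoint cliques, which we call lines. Any two vertices lie on exactly one line, and no line contains all vertices. A vertex outside a line of color $k$ is joined to its points in distinct colors other than $k$. So every line has at most $q$ points. Each vertex lies on at most $r$ lines, and these cover the other $q^2-1=r(q-1)$ vertices. Thus it lies on one line of each color, and every line has exactly $q$ points. This is an affine plane whose parallel classes are the colors.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
For $X\subseteq V$, let $R(X)$ be the number of ordered triples in $X$ that form a rainbow triangle. Part (1) says that $R(V)\le\gamma(n^3-n)$.

\begin{claim}\label{claim:induction}
Let $\lambda\ge\theta(1-2c)$ and $n\ge2$. Suppose that $R(V)\ge\lambda(n^3-n)$ and that $R(X)\le\lambda(|X|^3-|X|)$ for all $X\subsetneq V$. Then some equivalence relation with all $\sigma_z\le0.06$ satisfies
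\begin{equation}\label{eq:stability}
\E(\sigma-c)^2+C\le(\gamma-\lambda)(1-\E\sigma^2).
\end{equation}
\end{claim}

\begin{proof}
For every $z$ we have $3n^2T^0_z=R(V)-R(V\setminus\{z\})\ge3\lambda n(n-1)$, so $\phi$ is rich. Take the relation of Lemma~\ref{lem:cluster}. Rainbow triples meeting three parts have density $T$, and those meeting exactly two parts have density at most $3U$. Summing over the parts $P$, we get
\begin{equation}\label{eq:split}
\lambda(1-n^{-2})\le\frac{R(V)}{n^3}\le T+3U+\sum_P\frac{R(P)}{n^3}\le T+3U+\lambda(\E\sigma^2-n^{-2}).
\end{equation}
Now apply Proposition~\ref{prop:key}.
\end{proof}

If a coloring with $n\ge2$ has $R(V)\ge\lambda(n^3-n)$, then a minimal subset of size at least two with the same property satisfies both hypotheses on $R$ in the claim. Note also that $\gamma>\theta(1-2c)$.

\emph{Part (1).} A counterexample would let us apply the claim with some $\lambda>\gamma$. The right side of \eqref{eq:stability} would then be negative, which is impossible.

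\emph{Part (2).} Three random points of an affine plane of order $q$ are noncollinear with probability $(1-c)(1-1/q)=\gamma(1-c^2)$. By induction, an iterated affine coloring with $n>1$ therefore has
\[
R(V)=\gamma(1-c^2)n^3+q^2\gamma(c^3n^3-cn)=\gamma(n^3-n).
\]
Conversely, suppose that $R(V)=\gamma(n^3-n)$ with $n\ge2$. By (1), the claim applies with $\lambda=\gamma$. It gives $\sigma_z=c$ for all $z$ and $C=0$. So there are $q^2$ equal parts, and $T=cq(q-1)(1-c)=\theta(1-c)^2$. Now \eqref{eq:three} forces $U=B=0$.

Since $U=0$, all edges between two given parts have the same color. Since $B=0$ and $T>0$, Lemma~\ref{lem:plane} applies to the resulting coloring of $K_{q^2}$. Finally, equality holds throughout \eqref{eq:split}, so each part attains the bound in (1). By induction, each part is iterated affine.

\emph{Part (3).} If a plane exists, then (1) and (2) give $\rho_r(K_3)=\gamma$. Conversely, suppose that $\rho_r(K_3)=\gamma$. Apply the claim along a sequence $\lambda\uparrow\gamma$. We obtain colorings and partitions with $\E(\sigma-c)^2\to0$ and $C\to0$. Eventually, exactly $q^2$ parts have measure $c+o(1)$, and the others have total measure $o(1)$. By Cauchy--Schwarz,
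\[
|T-cq(q-1)\,\E\ell|\le\sqrt{q(q-1)C}.
\]
Hence $T\to\theta(1-c)^2$, and \eqref{eq:three} gives $B\to0$.

Pick one vertex uniformly and independently from each of the $q^2$ large parts. The chosen set contains a triangle with exactly two colors with probability $O_q(B)=o(1)$. It contains a rainbow triangle with probability at least $T-o(1)$. So some choice satisfies Lemma~\ref{lem:plane}, and a plane of order $q$ exists.\qed

\section{Double Stars}\label{sec:star}

Let $r\ge5$, so $c\le1/16$ and $\theta\ge4/5$. If $xy$ has color $k$, then $N_k(x)\cup N_k(y)$ is the vertex set of a double star of color $k$. Throughout this section we assume, for a contradiction, that
\begin{equation}\label{eq:nostar}
\mu(N_k(x)\cup N_k(y))<1/q\qquad\text{whenever $x\ne y$ and $\phi(xy)=k$.}
\end{equation}
In particular, $\mu(N_k(x))<1/q$ for all $x$ and $k$.

\subsection{A lemma}
\begin{lemma}\label{lem:star}
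For every reflexive symmetric relation and every $z$ with $\ell_z>0$,
\[
B_z-U_z<\theta\ell_z(c-\sigma_z).
\]
\end{lemma}

\begin{proof}
Choose $w,x$ at random and put $k=\phi(zw)$. By \eqref{eq:nostar}, the event that $w\in L_z$ and $x\in N_k(z)\cup N_k(w)$ has probability less than $\ell_z/q$. It contains the following three disjoint events, in each of which we require $w\in L_z$:
\begin{itemize}
\item $x\in L_z$ and $\phi(zx)=k$, with probability $\sum_i\ell_{z,i}^2\ge\ell_z^2/r$;
\item $x\in L_z$ and $\phi(wx)=k\ne\phi(zx)$, with probability at least $B_z$;
\item $x\sim z$ and $\phi(wx)=k$, with probability $\sigma_z\ell_z-U_z$.
\end{itemize}
The lemma follows, since $1/q-\ell_z/r-\sigma_z=\theta(c-\sigma_z)$ by \eqref{eq:constants}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:star}}
This proof has no induction, so the relation need not be transitive. Let $z\sim w$ mean that $\delta(z,w)\le3/8$.

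Lemma~\ref{lem:star}, applied to equality, gives $0\le B^0_z\le c-1/n$. By \eqref{eq:b0}, each $w\ne z$ close to $z$ has $b^0(z,w)\ge5/8-1/4=3/8$. Hence
\[
\sigma_z\le\frac1n+\frac83\Big(c-\frac1n\Big)\le\frac16.
\]
In particular $\ell_z>0$ for all $z$, and Lemma~\ref{lem:star} gives
\begin{equation}\label{eq:star1}
B-U<\theta\,\E[\ell(c-\sigma)].
\end{equation}
We derive the opposite inequality by estimating $Q$.

Let $(x,y)$ be a far pair of color $k$. A vertex $z\notin N_k(x)\cup N_k(y)$ is counted by $t(x,y)$ or $b(x,y)$, unless it is close to $x$ or $y$. Let $h(x,y)$ be the measure of these exceptional vertices, and put $h=0$ on close pairs. If an exceptional $z$ is close to $x$, then $y$ is counted by $u(x,z)$. By symmetry, $\E h\le2U$.

Put $g=1-1/q$. On far pairs, \eqref{eq:nostar} gives $t\ge g-b-h$, and we have $b\le5/8\le g$. Therefore
\[
t^2\ge2(g-b)t-(g-b)^2\ge(g-b)^2-2gh.
\]
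Since $\sum^*s_{ij}^2\ge t^2/(q(q-1))$, it follows from \eqref{eq:constants} that
\[
Q\ge\theta c(1-c)\,\E\ell-2cB+\frac{\E b^2}{q(q-1)}-4cU.
\]
Comparing this with Lemma~\ref{lem:four}, we get
\begin{equation}\label{eq:star2}
\theta\,\E\big[\ell\big(c(1-c)-\sigma\ell\big)\big]\le\E\Big[b\Big(2c+2m+\frac{q-2}{q-1}b\Big)\Big]+\E\big[u\big(4c-\theta(2\ell-u)\big)\big].
\end{equation}

On far pairs, $m+b\le5/8$ and $m\le1/q$. Hence
\[
2m+\frac{q-2}{q-1}b=\frac{(q-2)(m+b)+qm}{q-1}\le\frac58+\frac3{8(q-1)}\le\frac34\le1-4c.
\]
So the first term on the right of \eqref{eq:star2} is at most $(1-2c)B$.

On close pairs $u\le3/8$. Since $1+2c\le\frac{45}{32}\theta$, this gives
\[
4c-\theta(2\ell-u)\le-(1-2c)+\theta\big(2\sigma-\tfrac7{32}\big).
\]
Moreover $U_z(2\sigma_z-\frac7{32})\le\ell_z(\sigma_z-c)^2$. This is clear if $\sigma_z\le7/64$. Otherwise, the bounds $U_z\le3\sigma_z/8$ and $\sigma_z\le1/4$ give
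\[
U_z\big(2\sigma_z-\tfrac7{32}\big)\le\tfrac34\sigma_z\big(\sigma_z-\tfrac7{64}\big)\le\tfrac34\big(\sigma_z-\tfrac1{16}\big)^2\le\ell_z(\sigma_z-c)^2.
\]
So the second term on the right of \eqref{eq:star2} is at most $-(1-2c)U+\theta\,\E[\ell(\sigma-c)^2]$.

Finally, $c(1-c)-\sigma\ell=(1-2c)(c-\sigma)+(\sigma-c)^2$. Thus \eqref{eq:star2} implies $\theta\,\E[\ell(c-\sigma)]\le B-U$, which contradicts \eqref{eq:star1}.\qed

\section{Color Collisions in General Graphs}\label{sec:general}

Fix $H$. All implied constants in this section depend only on $H$. The \emph{type} of a pair of distinct edges $e,f$ is the vertex set $e\triangle f$, which has size two or four. Let $h$ be the number of pairs of adjacent edges, and let $y_0$ be the number of types of size two. For $j=1,2,3$, let $y_j$ be the number of $4$-sets that span exactly $j$ pairs of disjoint edges. Then $y_3=k_4$, $h\ge3k_3$, and
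\begin{equation}\label{eq:kappas}
\kappa_\infty=h-2k_3+y_1+2y_2+3y_3,\qquad\kappa_2=y_0+y_1+y_2+y_3.
\end{equation}

\subsection{Some lemmas}
In this subsection we allow uncolored edges, and we assume that $\mu(N_i(z))\le\eta$ for all $z$ and $i$. Map the vertices of $H$ to $V$ independently and uniformly. Two edges of $H$ \emph{collide} if their images are colored edges of the same color. Let $E_Y$ be the event that some pair of type $Y$ collides.

We use the following probabilities, where $1,2,3,4$ denote independent random vertices:
\begin{itemize}
\item $A$, that $12$ and $13$ collide;
\item $M$, that $123$ is a monochromatic triangle;
\item $p$, that $12$ and $34$ collide;
\item $X$, that $12$ collides with $34$ and $13$ collides with $24$.
\end{itemize}
Put $\beta=A-M\ge0$. We have $A=\sum_i\E\,\mu(N_i(z))^2$ and $p=\sum_i(\E\,\mu(N_i(z)))^2$, so $X\le p\le A$.

\begin{lemma}\label{lem:union}
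Some two edges collide with probability at least $\sum_Y\PP(E_Y)-2k_3M-O(\eta A)$.
\end{lemma}

\begin{proof}
Take two distinct pairs of edges whose union has a leaf, and let $e$ be the edge at that leaf. Suppose first that $e$ belongs to only one of the pairs. Exposing the leaf last shows that both pairs collide with probability at most $\eta A$. If the pairs are $\{e,f\}$ and $\{e,g\}$, the same bound follows by considering $\{e,f\}$ and $\{f,g\}$.

A leafless graph with three or four edges is a triangle or a $4$-cycle. So, outside an event of probability $O(\eta A)$, any two colliding pairs either lie in one monochromatic triangle or form a $4$-cycle. In the second case they have the same type.

Work outside that event. If there is no monochromatic triangle, then at most one $E_Y$ occurs. If there is one, its three pairs have three different types, so no other pair collides. In both cases, the number of events $E_Y$ that occur, minus twice the number of monochromatic triangles, is the indicator of a collision. Now take expectations.
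\end{proof}

\begin{lemma}\label{lem:types}
We have $X\le\beta+\eta A$. Moreover, if $Y$ has size two and is the type of $j$ pairs, then $\PP(E_Y)\ge jM+\beta-j^2\eta A$.
\end{lemma}

\begin{proof}
Put $s_{ik}(z,w)=\mu(N_i(z)\cap N_k(w))$ and $s=\sum_is_{ii}$. Write $s=s'+s''$, where $s'=s_{kk}$ if $zw$ is an edge of color $k$, and $s'=0$ otherwise. Then $s'\le\eta$, $\E s'=M$, and $\E s''=\beta$.

Condition on vertices $2$ and $3$, and then use the identity \eqref{eq:swap}. This gives
\[
X=\E\sum_{i,k}s_{ik}s_{ki}\le\E\sum_{i,k}s_{ik}^2=\E s^2\le\E[\eta s+s'']=\eta A+\beta.
\]
Given the images of $Y$, its $j$ pairs collide independently, each with probability $s$. The second statement follows by averaging
\[
1-(1-s)^j\ge s\max(1,j-j^2s)\ge js'+s''-j^2\eta s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:collision}
Some two edges collide with probability at least $\kappa(H)p-O(\eta A)$.
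\end{lemma}

\begin{proof}
Consider a type $Y$ of size four. If it has one pair, then $\PP(E_Y)=p$. If it has two, then $\PP(E_Y)=2p-X$. If it has three, then $\PP(E_Y)\ge\max(3p-3X,\,2p-X)$, by Bonferroni's inequality or by discarding one pair.

We may assume that $p>0$. Put $\xi=\min(\beta/p,1)$. Then $\beta\ge\xi p$, $M\ge(1-\xi)p$, and $X\le\xi p+\eta A$. By Lemmas~\ref{lem:union} and \ref{lem:types}, the collision probability is at least $p\,\Psi(\xi)-O(\eta A)$, where
\begin{align*}
\Psi(\xi)&=(h-2k_3)(1-\xi)+y_0\xi+y_1+y_2(2-\xi)+y_3\max(3-3\xi,\,2-\xi)\\
&=(1-\xi)\kappa_\infty+\xi\kappa_2-k_4\min(\xi,1-\xi).
\end{align*}
The second line uses \eqref{eq:kappas}. The function $\Psi$ is linear on $[0,1/2]$ and on $[1/2,1]$. Its values at $0$, $1/2$, and $1$ are $\kappa_\infty$, $\kappa_3$, and $\kappa_2$. Hence $\Psi(\xi)\ge\kappa(H)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
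\emph{Upper bound.} If no two edges of $H$ are adjacent, then equality holds in \eqref{eq:random} by \cite{desilva} and $\kappa(H)=\binom{e(H)}2$, so we are done. Assume that $H$ has two adjacent edges and that $r$ is large.

Take $n=r^2$ and a coloring in which at least a proportion $\rho_r(H)$ of the copies of $H$ are rainbow. A random map of $V(H)$ is injective with probability $1-O(r^{-2})$. So the collision probability is at most $1-\rho_r(H)+O(r^{-2})$, which is $O(1/r)$ by \eqref{eq:random}. In particular $A=O(1/r)$.

Let $\eta=r^{-1/2}$. For each $z$ and $i$ with $\mu(N_i(z))>\eta$, uncolor all edges of color $i$ at $z$. This affects a proportion at most $2A/\eta=O(\eta)$ of all pairs. It increases neither $A$ nor the collision probability. In the new coloring, Cauchy--Schwarz gives $p\ge(1-O(\eta))/r$. Now Lemma~\ref{lem:collision} yields
\[
1-\rho_r(H)\ge\kappa(H)/r-O(r^{-3/2}).
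\]

\emph{Lower bounds.} Let $\F$ be a finite field and let $r=(|\F|^d-1)/(|\F|-1)$. Take a large balanced blowup of the direction coloring of $\F^d$, and color the edges inside the parts independently and uniformly. In the limit, a random copy of $H$ places its vertices at independent uniform points $x_a\in\F^d$, for $a\in V(H)$.

A collision involving an edge inside a part has probability $O(|\F|^{-d}/r)=O(r^{-2})$. In any other collision, the two edges have parallel nonzero difference vectors. We apply a union bound in each of the three cases.

If $d=2$, each pair of edges is parallel with probability at most $1/r$. The three pairs in a triangle are all covered by the event that its points are collinear, which has probability $1/r+O(r^{-2})$. The total is at most $\kappa_\infty/r+O(r^{-2})$.

If $\F=\F_2$, a parallel pair of type $Y$ forces $\sum_{a\in Y}x_a=0$. This has probability $2^{-d}<1/r$, so the total is at most $\kappa_2/r$.

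If $\F=\F_3$, parallel edges $12,13$ force $x_2=x_3$ or $x_1+x_2+x_3=0$. Over all adjacent pairs, this gives $y_0+h-2k_3$ distinct equations. Parallel edges $12,34$ force $x_1+x_3=x_2+x_4$ or $x_1+x_4=x_2+x_3$. Over all disjoint pairs, this gives $2y_1+3y_2+3y_3$ equations. By \eqref{eq:kappas}, there are $2\kappa_3$ equations in all. Each holds with probability $3^{-d}<1/(2r)$, so the total is at most $\kappa_3/r$.\qed

\end{document}
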